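# A polynomial kernel for Claw-Free Edge Deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Claw-Free Edge Deletion asks whether deleting at most $k$ edges from a graph can leave no induced $K_{1,3}$. We prove that it has a deterministic polynomial kernel. This answers a long-standing question in the kernelization of edge modification problems.

## 1. Introduction

For every fixed graph $H$, the problem $H$-Free Edge Deletion is fixed-parameter tractable [5], but it need not have a polynomial kernel [6, 15, 17]. For highly structured target classes, very small kernels are known, such as those of Bathie, Bousquet and Pierron [4].

Among connected graphs $H$ on at most four vertices, polynomial kernels are known for cliques, paths [13], the diamond [19] and the paw [7, 12]. There is none for $C_4$ unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$ [6]. The remaining case is the claw $K_{1,3}$, which has repeatedly been posed as an open problem [6, 9, 10, 12, 17].

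The best previous results are polynomial kernels for:

- input graphs of bounded clique number (Aravind, Sandeep and Sivadasan [2]);
- deletion to {claw, diamond}-free graphs (Cygan et al. [10]);
- deletion to line graphs (Eiben and Lochet [11]).

Adak [1] solves the problem in linear time on block graphs. We settle the general case.

**Theorem 1.** Claw-Free Edge Deletion has a deterministic polynomial kernel.

A *solution* is an edge set $F$ such that $G-F$ is claw-free. Our main work is to prove the following.

**Theorem 2.** Given $(G,k)$, one can compute in polynomial time a set $W$ of $k^{O(1)}$ vertices with this property: if $G$ has a solution of size at most $k$, then some minimum solution lies inside $G[W]$.

*Proof of Theorem 1.* Take one Boolean variable for each edge of $G[W]$, meaning that the edge is deleted. The requirement that four given vertices do not become a claw with a given centre is a clause with at most six literals. There are $|W|^{O(1)}$ distinct clauses. Satisfying them with at most $k$ true variables is an instance of size $k^{O(1)}$ of a problem in NP. Reduce it back to Claw-Free Edge Deletion, which is NP-complete [3]. ∎

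The difficulty is that deleting an edge can create new claws, so deletions propagate. We control this in three steps.

1. Section 3 confines the propagation to a set of polynomial independence number. As in [10, 11], we restore edges far from a modulator. We also use a region-growing argument in the spirit of [16].
2. Section 4 surrounds bounded configurations by homogeneous families of unmodified copies. It shows that only one kind of long propagation survives.
3. Section 5 stops that kind with a minimum cut.

The exponent is large and we do not optimize it. We do not treat the editing and completion variants.

## 2. Preliminaries

Assume that $k\ge1$ and that a solution of size at most $k$ exists. If a size bound proved below is exceeded, the algorithm returns $W=\emptyset$. "Polynomial" means bounded by a fixed polynomial in $k$. We write $\alpha(S)$ for the independence number of $G[S]$.

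We often *thin* a family. If each member objects to at most $d$ others, a greedy choice keeps a $1/(2d+1)$ fraction with no objections.

Fix a minimum solution $F$, unknown to the algorithm, and put $G'=G-F$. The ends of edges of $F$ are *touched*. A vertex *misses* another if they are nonadjacent in $G'$. Let $X$ be the set of centres of claws of $G$. Then $|X|\le2k$, and $\alpha(N(v))\le k+2$ for every $v$.

We write $(c;T)$ or $(c;a,b,d)$ for a centre with three leaves.

- A *triad* is an independent triple of $G'$.
- A *link* is a pair $(c;T)$ where $T\subseteq N_G(c)$ is a triad. Its centre is touched.
- $Z(T)$ is the set of claw centres of $G-E(T)$, where $E(T)$ is the edge set of $G[T]$.
- A *candidate* is a pair $(c;T)$ with $T\subseteq N_G(c)$ and $|Z(T)|\le2k$.

Candidates can be listed in polynomial time, and every link is a candidate.

**Rounds.** Fix an ordering of $F$ and put $G_0=G$. The edges of $F$ still present in $G_t$ meet every claw of $G_t$. Scan them in order, discarding an edge whenever the rest still meet every claw. Delete the undiscarded edges to get $G_{t+1}$; this is *round* $t+1$. Since $F$ is minimum, the process ends at $G'$ after at most $k$ rounds.

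An edge $e$ deleted in round $t+1$ has a *private claw* in $G_t$. Its other two edges survive in $G_{t+1}$, and each of them either lies outside $F$ or precedes $e$.

For $t\ge1$, every claw of $G_t$ has a pair of leaves whose edge was deleted in round $t$. Hence touched vertices are within distance $2k$ of $X$.

## 3. Reduction to polynomial independence number

**Proposition 3.** One can compute a set $U$ with $\alpha(U)$ polynomial such that, for a suitable minimum solution $F$, every link lies in $U$.

### 3.1. Parts, hubs and ports

Apply the decomposition theorem of Hermelin, Mnich and van Leeuwen [14, Theorem 4.3], which builds on [8], to each component of $G-X$. In polynomial time it gives a partition of $V(G)\setminus X$ into *parts* and an indexed family of cliques called *hubs*, with these properties.

- Each part meets at most two hubs, called its hubs. Every edge between different parts lies in a hub.
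- A part is either a *spot*, contained in two hubs, or a *stripe*, no vertex of which lies in two hubs.
- If a vertex $v$ of a stripe lies in a hub $K$, then $N(v)\setminus(K\cup X)$ is a clique.
- A stripe has independence number at most four or induces a fuzzy circular-arc graph. Such a graph is represented by nondegenerate arcs of a circle: adjacent vertices have intersecting arcs, and arcs sharing more than a point are adjacent.

A component that is not decomposed counts as a stripe without hubs. Merge all spots with the same hubs $K,L$ into one spot, written $KL$. Two parts with the same two hubs are *parallel*. The following facts are immediate.

**(P1)** A vertex outside $K\cup X$ has its neighbours in $K$ in at most two parts.

**(P2)** Adjacent vertices of $K\setminus L$ and $L\setminus K$ lie in one stripe, or in spots $KK'$ and $LK'$.

For each $x\in X$ choose a maximal independent subset of $N(x)\setminus X$. Let $V_0$ be the union of $X$, the parts containing chosen vertices, and their hubs. These $\rho=O(k^2)$ hubs are the *root hubs*. Note that $N[X]\subseteq V_0$.

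A hub is *exterior* if it is not contained in $V_0$. It is *big* if it meets more than $2k+2\rho+10$ parts, and *small* otherwise.

A spot outside $V_0$ is *plain*. Its vertices are true twins in $G$. In $G'$, replace them by true twins of the one that loses the fewest edges leaving the spot. This creates no claw and does not increase $|F|$. **We choose $F$ so that every plain spot consists of true twins in $G'$.**

**Lemma 4.** Let $v$ lie in a big hub $K$. Its $G'$-neighbours outside $K\cup X$ form a clique of $G'$. If $K$ is exterior, the same holds for all its $G'$-neighbours outside $K$, and $K$ contains no edge of $F$.

*Proof.* Use (P1), and note that a vertex of $X$ has neighbours in at most $\rho$ parts of an exterior hub. Thus any two of the neighbours in question have a common untouched non-neighbour in $K$, so they are adjacent in $G'$.

If $K$ is exterior, restoring all its edges leaves each of its vertices with a neighbourhood covered by two cliques. This creates no claw, so there was nothing to restore. ∎

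A *port* is a vertex $c\in V_0$ with a neighbour $e\notin V_0$. It lies in exactly one root hub $K$. Its neighbours in $K\cup X$ are *inner*. Its other neighbours are *outer* and form a clique of $G$. Since $c\notin X$, any neighbour of $c$ in $X$ is complete to $K\setminus N(e)$, hence to all but two parts of $K$.

*Mark* the port $c$ if either:

- $K$ is small; or
- there is a candidate $(c;a,b,w)$ with $a,b$ inner and $w$ outer, such that no big exterior hub contains $w$ together with $a$ or $b$.

**Lemma 5.** Polynomially many parts contain marked ports. For an unmarked port, any three neighbours of which at least two are inner span an edge of $G'$.

*Proof.* Three inner neighbours of an unmarked port have a common untouched neighbour in $K$. A triad with exactly two inner neighbours would, by Lemma 4, mark the port. This proves the second statement.

For the first, fix a big root hub $K$. Suppose that more than a suitable polynomial number of its parts contain marked ports $c_i$, with leaf sets $T_i=\{a_i,b_i,w_i\}$. Choose a neighbour $e_i\notin V_0$ of $c_i$, with $e_i=w_i$ if possible. Thin the family so that for $i\ne j$:

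- $c_j,w_j\notin Z(T_i)$;
- $c_j$ is adjacent to $a_i$ and $b_i$, and its part contains neither.

Then each of $e_j,w_j$ is adjacent to $a_i$ or $b_i$. So $e_j$ has neighbours in a second part of $K$, which by (P1) takes at most two values as $j\neq i$ varies. Pass to a subfamily where it is always $Y$.

If $Y$ were a stripe, every $c_j$ would lie in its parallel spot. So $Y$ is a spot $KL$. By (P2) the $e_j$ lie in distinct parts of $L$, so $L$ is big and exterior.

We may assume $a_i\in Y$ for all $i$. Then $w_i\notin L$, so $w_i\ne e_i$ and $w_i$ is a port. Pass to a subfamily whose $w_i$ lie in one root hub.

Now $w_j$ is not adjacent to $a_i$, so it is adjacent to $b_i$. Thus $b_i\notin Y$, and $e_j$ is not adjacent to $b_i$. By (P1), choose $j$ with $e_j$ not adjacent to $w_i$. Then $(w_j;b_i,w_i,e_j)$ is a claw of $G-E(T_i)$, a contradiction. ∎

The *base parts* are the parts containing marked ports, together with all parts meeting a small exterior hub of such a part. There are polynomially many.

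### 3.2. Triangles and restoration

In Sections 3.2–3.4, adjacency refers to $G'$ unless stated otherwise.

For a plain spot $v=KL$, let $N_K(v)$ be its neighbourhood in $K\setminus v$, and put $N_K[v]=N_K(v)\cup v$. Say that $v$ is *bent at $K$* if $N_K(v)$ is not a clique. By Lemma 4, both hubs of a bent spot are small. Claw-freeness gives:

**(∗)** If $a,b\in N_K(v)$ are nonadjacent, every vertex of $N_L(v)$ is adjacent to $a$ or $b$.

A *triangle* consists of three pairwise adjacent plain spots $KL,KK',LK'$. If $v$ and $p$ are its spots at $K$, then by (∗) every non-edge of $N_K(v)$ has an end in $p$. Consequently a bent spot lies in at most two triangles.

A bent spot lying in two triangles is a *hinge*. Let $\mathbb D$ be the graph whose vertices are the triangles and whose edges are the hinges. It has maximum degree three. Its *roots* are the triangles containing a bent base part.

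Let $\mathcal T$ be a set of triangles containing the roots. A part is *kept* if it is a base part, a spot of a triangle in $\mathcal T$, or parallel to such a spot. A vertex is *free* if it lies neither in $V_0$ nor in a kept part.

**Lemma 6.** Obtain $H$ from $G'$ by deleting all edges between certain pairs of adjacent plain spots, called *cut pairs*. Suppose that:

1. no cut pair lies in a triangle of $\mathcal T$, or has a common $H$-neighbour in its hub;
2. each hinge between $\mathcal T$ and a triangle $t\notin\mathcal T$ is cut from another spot of $t$.

Then one can add edges of $G$ to $H$ to get a claw-free graph containing every edge of $G$ that lies neither in $V_0$, nor in a kept part, nor in a hub of a kept part. This graph also contains every edge of $G$ between free vertices.

*Proof.* For an exterior hub $K$, let $Q_K$ consist of its free vertices and their $H$-neighbours in $K$. If $K$ meets no kept part, put $Q_K=K$ instead. Make every $Q_K$ a clique. In each stripe that is not kept, restore all edges among its free vertices and ports. The required edges are now present. We check each possible claw centre $v$.

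By (1) and (P2), a common $H$-neighbour of a cut pair lies in the third spot of a triangle outside $\mathcal T$. We also have:

**(†)** A kept bent spot in a triangle $t\notin\mathcal T$ is cut from another spot of $t$.

Indeed, it is not a base part, since $t$ is not a root. So it is a hinge, and (2) applies.

*Case 1: $v$ is free.* If $v$ is in a hub, two cliques cover its new neighbourhood. Otherwise its closed neighbourhood is fully restored, and $v\notin X$.

*Case 2: $v$ is a port in a part that is not kept.* Its new outer neighbours form a clique. For a stripe this holds by construction. For a spot with exterior hub $L$, its outer $H$-neighbours form a clique by Lemma 4, and they all lie in $Q_L$ if $v$ does. Lemma 5 excludes the remaining claws, since no edge at $V_0$ was cut.

*Case 3: $v$ is any other vertex of $V_0$.* It has the same neighbours as in $G'$, with no cut pair among them.

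*Case 4: $v\notin V_0$ lies in a kept part.* First, $v$ is not a claw centre in $H$. Two leaves of such a claw would belong to a cut pair. The third leaf would make the spot of $v$ bent, contrary to (†).

Now take a claw at $v$ in the new graph. Whenever $v\in Q_K$, replace the leaf in $Q_K$, if any, by a free $H$-neighbour of $v$ in $K$. Two of the resulting vertices must be $H$-adjacent. One is a free vertex $z\in K$, and the other, $\ell$, lies outside $K$.

Parts parallel to a kept part contain no free vertex. Hence $v,z,\ell$ lie in the spots of a triangle outside $\mathcal T$. By (†), the spot of $v$ is not bent. At each of its hubs $K$, its $H$-neighbours therefore form a clique, contained in $Q_K$ if $v\in Q_K$. So two cliques cover its new neighbourhood. ∎

### 3.3. Paths of triangles

Let $v$ be a hinge and let $p,q$ be the other spots of its two triangles at its hub $K$. By (∗), one of three things holds.

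- $v$ is *sharp* at $K$: $N_K(v)=p\cup q$ and $p\not\sim q$.
- $v$ is *flat* at $K$: $N_K(v)=p\cup q$ and $p\sim q$. In this case $N_K[p]=N_K[q]$.
- $v$ is *fat* at $K$: $p\not\sim q$, and $N_K(v)$ has further vertices, all adjacent to both $p$ and $q$. In this case $v$ is flat at its other hub.

No hinge is flat at both hubs.

Suppose $v$ is flat at $K$ and $p$ is a hinge that is fat at $K$. Let $w$ be the other spot at $K$ in the second triangle of $p$. Then
$$N_K[p]=N_K[q]=v\cup p\cup q\cup w,\qquad N_K(w)=p\cup q,$$
and $q$ is bent at $K$. The second equality holds because $N_K(w)\setminus p$ is a clique containing $q$. We call this a *diamond* at $K$.

On a path of $\mathbb D$, the *corner* of an internal triangle is the hub shared by its two path hinges. If one of them is sharp there, they have no common neighbour there, so both are sharp. Such a corner is *clean*; other corners are *dirty*.

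Below, digits name hubs, so $01$ is a spot and $012$ is a triangle.

**Lemma 7.** An induced path of $\mathbb D$ has no 100 consecutive dirty corners.

*Proof.* Suppose it does. We work away from the ends of the dirty stretch.

*No corner has two flat hinges.* Otherwise the path contains $013,012,023$, with $01,02$ flat at $0$ and $12\not\sim13,23$. Since the path is induced, $03$ is not a hinge. So $13\sim23$, and the path continues through $13$ and $23$.

Let $134$ precede $013$; here $4\ne2$. Then $13$ is fat at $3$, so $34\sim23$ and $34\not\sim03$. Thus $234$ follows $023$. Now $34$ is not a hinge, so the path continues through $14$ and $24$.

Since $13$ is flat at $1$, the set $N_1[14]=N_1[01]$ contains the nonadjacent spots $12,13$. So $124$ precedes $134$. Symmetrically it follows $234$, a contradiction.

*No fat hinge has its two corners at different hubs.* Otherwise orient the path as $123,234,345,\dots$, with $23$ fat at $2$ and flat at $3$. Then $34$ is fat at $3$, giving a diamond. So $13$ is bent and $N_3(35)=13\cup34$.

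Leaving $345$ through $35$ would lead to $135$ and give a chord. The path therefore leaves through $45$, and the pattern repeats. The diamond at $5$ gives the non-edge $45,57$ in $N_5(35)$. By (∗), $13\sim57$, so hub $7$ is hub $1$. Likewise $8=2$ and $9=3$, and the path repeats a triangle.

*The remaining case.* There is now a maximal run of consecutive hinges that are fat at one hub $K$, with all their corners at $K$. A common neighbour $y\in K$ of the first two spots in the sequence formed by this run and its two flanking hinges is adjacent to the whole sequence.

The run has length at most two. Indeed, suppose $c_1,c_2,c_3$ are fat, with $c_0,c_4$ the hinges next to them. Claw-freeness at $y$ gives $c_0\sim c_4$. Also $c_1\not\sim c_4$, since $c_2\not\sim c_4$. So $c_4$ lies in the second triangle of $c_0$, and hence in three triangles, which is impossible.

The flanking hinges are flat at $K$. So the spot of $y$ lies in two nonconsecutive triangles of the path. It is bent, giving a chord. ∎

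### 3.4. Finding the relevant hubs

We give exterior hubs *birth times* $b(K)$, using only $G$.

A *step* goes from a small hub to the other hub of one of its spots. At time $0$, all exterior hubs within 200 steps of a hub of a base part are born.

At time $m\ge1$, each hub $K$ with $b(K)<m$ considers its plain spots whose other hub was not born before time $m$. It selects the $2^{m-b(K)}+4$ largest, or all of them if there are fewer. Their other hubs are born.

If $n_m$ hubs are born at time $m$, then $n_m\le3\sum_{j<m}2^{m-j}n_j$. So $n_m\le8^mn_0$, and $n_0$ is polynomial.

For a triangle $t$, let $\beta(t)$ be the largest birth time of its hubs. Triangles within distance 190 of a root have $\beta=0$.

**Lemma 8.** Every triangle connected to a root in $\mathbb D$ has $\beta=O(\log 2k)$.

*Proof.* Consider only such triangles. For a plain spot $v$, let $\theta(v)$ be the least $\beta$ of a triangle containing it, or $\infty$ if there is none. For base parts put $\theta=0$.

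An edge of $F$ between plain spots $v,w$ has *time* $\min(\theta(v),\theta(w))$. Let $d_j$ count the edges of finite time $j$. We show that, for an absolute constant $C$ and every $i\ge40$,
$$\sum_{j>i}d_j\le C\sum_{j\le i}2^{j-i}d_j.\tag{1}$$

**Charges.** Fix $i$. Give each edge of time $j\le i$ the charge $2^{j-i}$. Let $B(t)$ be the total charge of edges incident with bent spots of triangles within distance three of $t$. Each edge is counted for $O(1)$ triangles. We use the following estimate.

**(E)** Let $v$ be a plain spot at $K$ with $\theta(v)\le i$, such that $N_K(v)$ consists of at most three spots. Let $z=KL$ be plain, with $b(L)\ge\max(b(K)+2,i-30)$. Then $|v||z|$ is at most $2^{31}$ times the total charge incident with $v$.

Indeed, at time $b(L)-1$ the hub $K$ selected at least $2^{i-31-b(K)}$ spots that are nonadjacent to $v$ and at least as large as $z$. The deleted edges from $v$ to these spots have times in $[b(K),i]$.

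**Cuts.** Consider an arc $t\to t'$ of $\mathbb D$ through a hinge $h$. Let $K$ be a hub of $h$ and $p$ the other spot of $t'$ at $K$. A *cut* for the arc is either:

- the pair $h,p$, provided $h$ is sharp at $K$; or
- the pairs $h,p$ and $y,p$, provided $N_K(p)=h\cup y$ for a plain spot $y$ sharing no triangle with $p$.

The cut is *cheap* if it removes at most $2^{32}B(t)$ edges. The arc is a *jump* if $\beta(t')\ge\max(\beta(t)+2,i-30)$.

Call a hinge *tetrahedral* if it is one of three pairwise adjacent hinges that are flat at a common hub. *Block* an arc $t\to t'$ if all of the following hold:

- $\beta(t')\ge i-30$;
- it has a cheap cut;
- it is a jump, or its hinge is not tetrahedral.

Let $\mathcal T_i$ be the set of triangles reachable from the roots by unblocked arcs.

**Claim.** Every triangle of $\mathcal T_i$ has $\beta\le i$.

Otherwise take a shortest unblocked path $P$ from a root to a triangle with $\beta>i$. Every forward chord is blocked, so its first 190 triangles form an induced path. By Lemma 7 there is a clean corner between positions 10 and 110. The *clean part* of $P$ runs from there to the next triangle with a dirty corner, or to the end.

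By (E), no arc of $P$ whose hinge has a sharp end is a jump. The same holds for an arc of $P$ with a cut of the second kind coming from a diamond with the preceding hinge.

*Step 1: the clean part contains a triangle with $\beta\ge i-1$.* This is clear if it reaches the end of $P$. Otherwise write its last triangles as $t_0=013$ and $t_1=012$. The consecutive hinges are $13,01,02$. The first two are sharp at $1$, and $01$ is flat at $0$. In particular, $N_3(13)$ consists of two spots.

Suppose $02$ is flat at $0$, so that $t_2=023$. If $13\sim23$, then $123$ is a triangle, contrary to $12\not\sim13$. So $03$ is a tetrahedral hinge. The blocked chord $t_0\to t_2$ is then a jump, and so is $t_0\to t_1$, which is impossible. Thus there is a diamond at $0$, and $t_2=024$.

We record what happens if $034$ is a triangle. Then $03$ is flat at $3$, so $t_{-1}=134$. The only possible neighbours of $034$ in $\mathbb D$ are $t_{-1},t_0,t_2$, and all its hubs are born by time $i$. Hence $034$ is not on $P$, and $P$ enters $t_{-1}$ through $14$.

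Suppose $P$ continues beyond $t_2$. It must use $24$, since $04$ leads to $034$.

If $24$ is flat at $2$, then $t_3=124$. Since $01\not\sim14$, the spot $12$ is a tetrahedral hinge. So $t_1\to t_3$ is a jump, and hence so is $t_1\to t_2$. The latter then has no cut, so $034$ is a triangle. But now the hinge $14$ lies in $t_{-2},t_{-1},t_3$, a contradiction.

So there is a diamond at $2$, and $t_3=245$ with $5\ne0,1$. The spots on $1,2,5$ do not form a triangle, since $12$ would be flat at $1$ while $01$ is sharp there. Thus $t_2\to t_3$ has a cut, and $P$ cannot continue through $25$.

Nor can $P$ continue through $45$. If $45$ were flat at $4$, the next triangle would be $045=034$. If it were fat, the diamond at $4$ and (∗) for $04$ would make $345$ the next triangle and $034$ a triangle. Then $34$ would lie in three triangles and so not be bent. Hence $N_3(13)$ would contain $03,34,35$, a contradiction.

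Therefore $P$ ends at $t_2$ or $t_3$, and $\beta(t_2)\ge i$. If $034$ is not a triangle, then $t_1\to t_2$ has a cut, so $\beta(t_1)\ge i-1$. Otherwise each hub of $t_2$ belongs to $t_{-1}$ or $t_1$. This proves Step 1.

*Step 2: some arc of $P$ is blocked.* The clean part has no jumps. So it has 15 consecutive triangles with clean corners and $\beta\in[i-20,i]$. Renumber them $t_j$. Let $c_j$ be the hinge entering $t_j$, and let $e_j$ be its spot other than $c_j,c_{j+1}$.

Call $c_j$ a *fan* if its two corners coincide, and a *zigzag* otherwise. A zigzag is sharp at both hubs.

If $c_j$ is a zigzag and $\theta(e_j)\le i-22$, then $e_j$ is a hinge, sharp at the hub it shares with $c_j$. By (E), with $v=e_j$ and $z=c_j$, the cut $c_j,e_j$ is cheap. Apart from this case, every deleted edge used below has charge at least $2^{-21}$.

- If $|c_{j-1}|\ge|c_j|$, then $c_j$ has a cheap cut. For a fan, compare the cut $c_j,c_{j+1}$ with the deleted pair $c_{j-1},c_{j+1}$. For a zigzag, compare $c_j,e_j$ with $c_{j-1},e_j$.
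- If $c_j$ is a fan, then $c_{j-1}$ or $c_{j+1}$ has a cheap cut. When $|c_j|\ge|c_{j+1}|$, use the first rule. Otherwise compare $c_{j-1},c_j$ with $c_{j-1},c_{j+1}$.
- Among three consecutive zigzags $c_j,c_{j+1},c_{j+2}$, one has a cheap cut. By the first rule we may assume their sizes increase. Then compare $c_j,e_j$ with $e_j,c_{j+2}$.

A tetrahedral hinge here is a fan. Two consecutive hinges cannot both be tetrahedral, since the third spot of their triangle would be a hinge flat at both hubs.

Consider the five middle hinges. If one is tetrahedral, the second rule blocks an arc next to it. Otherwise the second or third rule blocks one of the five. This proves the Claim.

**Conclusion.** Apply Lemma 6 to $\mathcal T_i$, with a cheap cut on each arc leaving it. The cuts remove at most $C\sum_{j\le i}2^{j-i}d_j$ edges. By the Claim, edges of time greater than $i$ join free vertices and are restored. Since $F$ is minimum, (1) follows.

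Take $C\ge1$, $\varepsilon=1/(8C)$ and $\lambda=1+\varepsilon$. Multiply (1) by $\lambda^i$ and sum, using $\sum d_j\le k$ for $i<40$:
$$\sum_jd_j\frac{\lambda^j-1}{\varepsilon}\le O(k)+4C\sum_jd_j\lambda^j .$$
Thus $\sum d_j\lambda^j=O(k)$, so $d_j=0$ beyond $O(\log2k)$. For a suitable $i=O(\log 2k)$, the cuts therefore remove fewer than one edge. Then no arc leaves $\mathcal T_i$, and the Claim proves the lemma. ∎

### 3.5. Proof of Proposition 3

Run the birth process up to the bound of Lemma 8. Take the base parts and all parts meeting a small born hub; there are polynomially many. Let $V_1$ be the union of these parts, their hubs, and $V_0$.

Apply Lemma 6, without cuts, to all triangles connected to a root. Each has a bent spot, so each of its spots has a small born hub. Since $F$ is minimum, all touched vertices lie in $V_1$.

Let $U_1$ consist of the vertices of $V_1$ within distance $2k$ of $X$. We claim that $\alpha(U_1)$ is polynomial. Only a fuzzy circular-arc stripe $J$ needs an argument.

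The vertices of $J$ in hubs or in $N(X)$ have independence number $O(k^2)$. So $J\cap U_1$ is covered by $O(k^2)$ balls of radius $2k+1$ in $G[J]$. The arcs of such a ball are covered by the two shortest paths from its centre that reach farthest in each direction. These $O(k)$ vertices dominate the ball, which therefore has independence number $O(k)$.

Obtain $U$ from $U_1$ by adding every $w$ for which there is a candidate $(c;a,b,w)$ with $c\in U_1$ and $wa,wb\notin E(G)$. Every link lies in $U$.

Suppose that more than a suitable polynomial number of added vertices $w_i$ are independent. Let their candidates be $(c_i;T_i)$, with $T_i=\{a_i,b_i,w_i\}$. Each vertex is adjacent to at most $k+2$ of the $w_i$. So we can thin until $c_i\notin X$ and, for $i\ne j$, we have $w_j\notin N[\{c_i,a_i,b_i\}]$ and $c_j\notin Z(T_i)$.

Two centres are adjacent in $G$, say $c_1$ and $c_2$. Since $c_1\notin X$, the vertex $c_2$ is adjacent to $a_1$ and $b_1$. Then $(c_2;a_1,b_1,w_2)$ is a claw of $G-E(T_1)$, a contradiction. ∎

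## 4. Frames

From now on, adjacency refers to $G$ unless stated otherwise.

### 4.1. Ladders

List the leaves of each candidate in some order. Two disjoint candidates form a *ladder pair* if their leaf positions can be named $u,q,v$, in the same way in both, to give this adjacency table.

| | $u'$ | $c'$ | $q'$ | $v'$ |
|---|---|---|---|---|
| $u$ | 1 | 1 | 1 | 0 |
| $c$ | 0 | 1 | 1 | 1 |
| $q$ | 0 | 1 | 1 | 1 |
| $v$ | $*$ | 0 | 0 | 1 |

The position $q$ is the *middle*. The pair is *linear* if $*=0$ and *circular* if $*=1$. Exchanging the two candidates exchanges $u$ and $v$.

**Lemma 9.** Suppose we are given a sufficiently large polynomial number of candidates $(c_i;T_i)$ with $c_i\notin X$. Suppose every two form a ladder pair, and $T_j\cap Z(T_i)=\emptyset$ for $i\ne j$. Then, without knowing $F$, we can find one that is not a claw of any $G_t$, for any ordering of $F$.

*Proof.* **Making the family uniform.** Number the leaf positions modulo 3, and write $s_i$ for leaf $s$ of $T_i$. Orient $i\to j$ if $s_i\not\sim(s+1)_j$ for all $s$.

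This tournament is transitive. For a cycle $i\to j\to l\to i$, choose $s$ different from the middles of $ij$ and $li$. Then $(c_i;s_i,(s+1)_j,(s+2)_l)$ is a claw of $G$. Order the family along the tournament.

Suppose $i<j<l$ and $il$ is linear with middle $1$, so that $0_i\not\sim2_l$.

- Since $0_j\notin Z(T_i)$, it is nonadjacent to $1_i$ or $2_l$.
- Since $2_j\notin Z(T_l)$, it is nonadjacent to $0_i$ or $1_l$.

So $ij$ and $jl$ are both linear, with middles $1,1$ or $2,0$. The second option makes $(c_j;0_i,1_j,2_l)$ a claw. Hence all pairs in $[i,l]$ are linear with middle $1$.

Among $n^2+1$ candidates we can thus find $n$ that are pairwise linear with one middle, or pairwise circular: if no linear pair is $n$ or more apart, take every $n$-th candidate. Name their leaves $u_j,q_j,v_j$ as in the table. In the circular case we use only the adjacencies between leaves, which are invariant under rotating the names.

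**Choosing a candidate.** Say that a vertex *matches* $i$ if it has the same neighbours in $T_j$ as some fixed leaf of $T_i$, for all but $600k$ indices $j$. Among positions spaced $2000k$ apart, a vertex matches at most three. For $n=2000k(3|X|+2)$, we can therefore choose such a position $i$, away from the ends, that no vertex of $X$ matches.

Suppose $(c_i;T_i)$ is a claw of some $G_t$. Discard $i$ and all indices $j$ for which $T_j$ contains a touched vertex. A vertex has *type* $u$, $q$ or $v$ if it agrees with that leaf of $T_i$ on all remaining $T_j$. We will discard fewer than $600k$ indices in total, so typed vertices lie outside $X$.

Let $(s;\ell,y,z)$ be a link. After discarding at most 258 further indices, the following hold.

- **(A)** If $s$ has type $q$ and $\ell$ has type $u$, then $y,z$ have types $q,v$ in some order.
- **(B)** In the linear case, if $s$ has type $u$ and $\ell$ has type $q$, then one of $y,z$ has type $u$, and the other has no neighbour of type $q$.

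To prove this, discard indices whose triple contains $y$ or $z$. Also discard those whose adjacency pattern to $y,z$ occurs fewer than three times on their side of $i$. Take any remaining pattern on each side, with three indices each, renumbered $\pm1,\pm2,\pm3$.

For a vertex $w$ in these triples put $\sigma(w)=N(w)\cap\{\ell,y,z\}$. This depends only on its letter and sign. Since $G'$ is claw-free, $|\sigma(w)|\le2$, and $|\sigma(w)\setminus\sigma(w')|\le1$ for adjacent $w,w'$. Since $s\notin X$, two nonadjacent neighbours $w,w'$ of $s$ satisfy $\sigma(w)\cup\sigma(w')=\{\ell,y,z\}$.

For (A), these rules give, after naming $y$ and $z$,
$$\sigma(q_-)=\sigma(v_+)=\{y,z\},\qquad\sigma(u_-)=\{\ell,y\}.$$
We complete the pattern by excluding claws of $G'$.

- From $(q_{-2};u_{-3},v_{-1},z)$ we get $z\sim v_-$.
- We have $y\not\sim v_-$. In the circular case this follows from $|\sigma|\le2$, and in the linear case from $(y;v_{-3},q_{-2},u_{-1})$.
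- From $(q_{-2};y,v_{-1},q_1)$ we get $y\sim q_+$, so $z\not\sim q_+$.
- In the circular case, $(v_2;q_1,u_3,z)$ gives $z\sim u_+$, so $y\not\sim u_+$. In the linear case, $(y;v_1,q_2,u_3)$ and $(z;v_{-2},q_{-1},u_1)$ give $y,z\not\sim u_+$.

For (B), the rules give $\sigma(u_+)=\{y,z\}$ and $\sigma(q_+)=\{\ell,y\}$. The triples $v_j,q_2,u_3$ with $j\le1$ are independent, so $y\not\sim v_\pm$. Comparing $\sigma(q_-)$ with $\sigma(v_-)$ gives $y\not\sim q_-$. From $(q_2;y,u_{-1},v_3)$ we get $y\sim u_-$. So $y$ has type $u$, and $z\not\sim u_-$.

If $z$ had a neighbour of type $q$, then $z\sim q_-$, because that neighbour is not in $X$. As in (A), $z\sim v_-$ would follow. Then $(z;v_{-2},q_{-1},u_1)$ would be a claw.

In both statements either side determines the naming of $y,z$. So the naming is the same for all remaining patterns.

**Descent.** In the circular case, take a claw of some $G_t$ with centre outside $X$ and leaves of the three types. Some pair of leaves is an edge of $F$. By (A) and symmetry, its private claw is an earlier claw of the same kind.

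In the linear case, take a claw $(c;u,q,v)$ of $G_t$ with leaves of the indicated types and $c$ of type $q$. Vertices of types $u$ and $v$ are nonadjacent, by $(u;v,u_2,q_1)$. If $qu$ or $qv$ is in $F$ and has its private claw centred at $q$, pass to that claw using (A).

Otherwise, suppose $qu$ was deleted in round $t$, with private claw $(u;q,y,z)$. The edges $uc,uy,uz$ survive that round, so $c$ is adjacent in $G_{t-1}$ to $y$ or $z$. By (B), that vertex has type $u$; use it to replace $u$. Treat $qv$ symmetrically. We obtain a claw of the same kind in $G_{t-1}$.

In either case we reach a claw of $G_0$ centred outside $X$ within $k$ steps, a contradiction. Each step used (A) or (B) at most twice. ∎

### 4.2. Existence of frames

Colour each vertex of $U$ by a vertex dominating it in a fixed maximal independent subset of $U$. Give all other vertices one extra colour.

A *frame* for a tuple $\tau$ is a sequence $\tau_{-4},\dots,\tau_4$ with $\tau_0=\tau$ such that:

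- the tuples agree on some coordinates, and their other entries are disjoint from these and from the other tuples;
- corresponding entries have equal colours;
- equality and adjacency between entries of $\tau_i$ and $\tau_j$ depend only on the two coordinates and the sign of $i-j$.

The entries of $\tau$ are *special*. Those in the common coordinates are *fixed*, and the others are *moving*. A moving vertex $v$ has *copies* $v_i$ for $i\ne0$. Four moving entries form a *ladder* if their occurrences in any two of the tuples follow the ladder table.

**Lemma 10.** For fixed $r$, one can compute sets $X=M_0\subseteq\dots\subseteq M_{3r+1}$ of polynomial size with the following property. Let $\tau$ have at most $r$ entries, none in $M_{j+1}\setminus M_j$, and let $|Z|\le\kappa:=10r^3k$. Then $\tau$ has a frame whose fixed vertices are its entries in $M_j$ and whose copies avoid $Z$. If $\tau$ begins with a claw of some $G_t$, that claw does not form a ladder.

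*Proof.* Initially all candidates are *live*. A frame for $\tau$ is *admissible* unless $\tau$ begins with a live candidate that forms a ladder.

Given $M_j$, consider each way of specifying some coordinates by vertices of $M_j$. For every extension $\tau$ by vertices outside $M_j$, greedily choose admissible frames with disjoint sets of copies. If we find $\kappa+1$, one of them avoids any given $Z$. Otherwise call $\tau$ *exceptional*. In that case a set $Z_\tau$ of $O(k)$ vertices meets the copies of every admissible frame.

For each specification, take a maximal family of exceptional extensions with disjoint moving entries. Add their entries to $M_j$ to obtain $M_{j+1}$. By maximality, a tuple as in the statement is not exceptional.

Suppose one family exceeds a suitable polynomial bound. Pass to tuples with equal colours and equal internal adjacencies and equalities, all or none of which begin with a live candidate. Thin so that moving entries avoid the sets $Z_\tau$ of the other tuples and the sets $Z(T)$ of their initial candidates.

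By Ramsey's theorem, any sufficiently large constant number of these tuples contains a frame. It is not admissible for its middle tuple. So all tuples begin with live candidates, and the graph of ladder pairs has bounded independence number. The usual constructive proof of $R(s,n)\le n^{s}$ gives a clique large enough for Lemma 9.

Declare the candidate returned by Lemma 9 no longer live, and restart. There are at most $|V(G)|^4$ restarts, and claws of the graphs $G_t$ always stay live. ∎

All tuples below have length bounded by an absolute constant; let $r$ be that constant. Put
$$M=M_r,\qquad M'=M_{2r},\qquad M''=M_{3r}.$$
For each $h\in\{0,1,2\}$, every tuple satisfies the hypothesis of Lemma 10 for some $j\in[hr,hr+r]$. We say the resulting frame has *height* $h$.

We use only these frames. We always let $Z$ contain the touched vertices. It also contains each set $Z(T)$ or $N(x)\setminus(N[c]\cup N[q])$ that is defined by special vertices and has size at most $2k$. In particular, adjacency to a copy is the same in $G$ and $G'$.

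The copies of a vertex of $U$ are untouched and have a common dominator. So they are not independent, and together with the vertex they form a clique. Moving vertices below lie in $U$, except where noted.

### 4.3. Links in a frame

Write $v_+$ and $v_-$ for copies with positive and negative index. A special vertex is *full* to a moving vertex $v$ if it is adjacent to all copies of $v$. It is *null* to $v$ if it is adjacent to none, and *half* to $v$ otherwise.

A fixed vertex is full or null to $v$ according to whether it is adjacent to $v$. Between moving vertices the three relations are symmetric. For a half pair, write $u\to v$ if $u_i\sim v_j$ exactly when $i<j$, for $i\ne j$.

An edge of $G$ between moving vertices is *weak* if its ends are null to each other, and *full* if they are full to each other.

**Lemma 11.**

- (a) If moving vertices $u,v$ are adjacent or half, then for each sign $\epsilon$ the special vertices adjacent to $u_\epsilon$ but not to $v_\epsilon$ form a clique of $G'$.
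- (b) Two weak neighbours of a vertex are adjacent.
- (c) If $uv$ is weak and $w$ is half to $u$, then $w$ is full to $v$ and $vw\in E(G')$.
- (d) If a triad contains a weak edge, its third vertex is null to both ends, or is fixed and full to both.

*Proof.* For (a), exclude a claw $(u_i;v_j,y,z)$ with $u_i\sim v_j$. For (b), with $v,w$ weak neighbours of $u$, use $(u_1;u_2,v_1,w_1)$.

For (c), assume $u\to w$. From $(u_1;v_1,w_2,u_3)$ we get $v_1\sim w_2$. The tuple $(w_4;u_2,v_3,w_1)$ excludes $v\to w$. So $w$ is full to $v$, and (a) applies.

For (d), parts (a) and (c) make the third vertex full to both ends or null to both. If it is moving and full, its copies are adjacent to the whole triad. ∎

We cite these as (a)–(d).

**Lemma 12.** Let $y$ be full to a moving vertex $u$ and miss $u$.

1. The weak neighbours of $u$ are full to each other, and $y$ is full to them.
2. Let $\{y,u,q\}$ be a triad, with $q$ equal, adjacent or full to some weak neighbour of $u$. Then $q$ is full to every weak neighbour $c$ of $u$, and $c=q$ or $cq\in E(G')$. In particular, if $uc\notin F$ then $y$ misses $c$.
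3. If $y$ is fixed and $uc$ is weak, every special neighbour $z$ of $u$, in $U$ or not, is full to $u$ or to $c$.

*Proof.* (1) Use (a), and then exclude the claws $(y;u_i,c_j,c'_l)$.

(2) The triad makes $q$ null to $u$. Suppose $q$ is adjacent but not full to a weak neighbour $c$. By (c), $qc$ is weak. By (b), so is $qu$, contrary to (1). Thus $q$ is full to some weak neighbour $c$. For any other one $c'$, the tuples $(c_i;u_i,q,c'_j)$ make $q$ full to $c'$. Now apply (a).

(3) If $z$ is not full to $u$, it is moving, and (a) makes $y$ adjacent to its copies. Exclude the claws $(y;z_j,u_i,c_l)$ with $z_j\not\sim u_i$. ∎

We will also use this observation.

**(△)** If $v$ lies in a triangle of weak edges, no special vertex is half to $v$, and none is full to $v$ while missing it.

The second assertion is Lemma 12(1). For the first, (c) would make the vertex adjacent to three independent copies.

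**Lemma 13.** A link $(c;T)$ with moving centre has one of five forms.

1. Two leaves form a weak triangle with $c$.
2. $T=\{u,p,q\}$, $cu$ is weak, $p$ and $q$ are full to $c$, $p$ is full to $u$, and $q$ is null to $u$.
3. $T=\{u,p,q\}$, $cu$ is weak, $p$ and $q$ are full to $c$, and $p\to u\to q$.
4. $T=\{u,v,q\}$, $u\to c\to v$, $u$ is full to $v$, and $q$ is full to $c$ and null to $u,v$.
5. $T=\{u,v,q\}$ forms a ladder with $c$, with $u\to c\to v$ and $u\to q\to v$.

*Proof.* Suppose $cu$ is weak for a leaf $u$. By (c), no leaf is half to $c$. A second weak leaf gives form 1, by (a) and (b). Otherwise both other leaves are full to $c$. By (a), exactly one of them is adjacent to $u_\epsilon$ for each sign. This gives form 2 or 3.

Suppose there is no weak leaf. No copy of $c$ is adjacent to all of $T$, so $u\to c\to v$ for two leaves. The third leaf $q$ is full to $c$; for instance, $q\to c$ would give the claw $(c_1;q,u,c_{-1})$. If $u$ is full to $v$, we have form 4.

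Otherwise $(u_1;v_2,c_3,u_4)$ excludes $u\to v$, so $u\not\sim v_+$ and $v\not\sim u_-$. By (a), $q\sim v_+$ and $q\sim u_-$.

If also $q\sim u_+$, then $v\not\sim u_+$, so $u$ is null to $v$. A fixed $q$ would then centre the claw $(q;v_1,c_2,u_3)$. A moving $q$ would have $q_-$ adjacent to all of $T$. Thus $u\to q$, and symmetrically $q\to v$. ∎

**Lemma 14.** Each $e\in F$ has a set $W(e)$ of $O(1)$ vertices such that, in any frame containing $W(e)$, the edge $e$ is not full and lies in no weak triangle.

*Proof.* The *level* of a vertex is the least $j$ with the vertex in $M_j$, or $3r+2$ if there is none. The *reach* of an edge of $F$ is the largest level of the centre of a link in which it is the only edge among the leaves, or $-1$ if there is no such link. Run the rounds with $F$ ordered by decreasing reach.

To form $W(e)$, start with the ends of $e$ and repeat the following twenty times.

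- For every edge of $F$ present, add its private claw and a link attaining its reach.
- For every touched vertex present, add an incident edge of $F$ from the earliest possible round.

**Weak triangles.** Let $Q$ be a component of the graph of weak edges that contains a triangle through $e$.

This graph has no induced paw. Indeed, let $uvw$ be a weak triangle and $yu$ a weak edge. By (b), $y$ is adjacent to $v$ and $w$. If neither edge is weak, some $(y_i;u_i,v_j,w_l)$ is a claw. By Olariu's theorem [18], a connected paw-free graph containing a triangle is complete multipartite. So $Q$ is complete multipartite, and (△) applies to all its vertices.

For a touched $v\in Q$, let $t(v)$ be the first round in which it loses an edge. That edge is weak, and by (△) its private claw has form 1. By (b), every weak leaf of that claw lost an edge earlier. So its centre is $v$. Hence $v$ forms a weak triangle with an edge deleted before round $t(v)$; call it the *parent edge* of $v$.

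Any edge $yz$ of $Q$ deleted by round $t(v)-2$ meets the class of $v$ in the multipartition. Otherwise the claw $(v;y,z,v_1)$ would make $v$ lose an edge earlier.

Start with an end $v^0$ of $e$. Let $v^{i+1}$ be an end of the parent edge of $v^i$, choosing $v^2$ outside the class of $v^0$. Then $v^0,v^1,v^2$ lie in three different classes. The parent edge of $v^3$ must meet all three, a contradiction.

**Full edges.** Suppose $e=cp$ is full, with private claw centred at $c$. By (△) the claw does not have form 1. In the other forms, (a) makes $p$ adjacent to $u_\epsilon$ whenever $c$ is not. This leaves only form 2, with $p$ in its stated role.

The third leaf $q$ is null to $p$ and $u$, and by (d) adjacent to neither. Since $c\notin X$, the pair $pu$ is a full edge of $F$, deleted exactly one round before $e$. Call $q$ its *helper*.

Iterating gives full edges $e_0,\dots,e_{10}=e$ deleted in consecutive rounds. View their ends as two tokens, one of which moves along a weak edge at each step. Each of $e_0,\dots,e_9$ has a helper, and its reach is attained by a moving centre.

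None of the first nine moves uses an edge of $F$. Suppose the move from $pu$ to $pc$ did. Then $uc$ precedes $pc$ in the ordering, so its reach is also attained by a moving centre. By (d), all three leaves of that link are null to each other where moving. So the link has form 1, and $c$ lies in a weak triangle. This contradicts (△).

From now on use only $e_0,\dots,e_9$. We claim:

**(T)** Suppose one token moves while the other rests at $p$. For any two positions $w,w'$ of the first token, if $pw$ is absent from $G_t$, then $pw'$ is absent from $G_{t+2}$.

Let the move be from $pu$ to $pu'$, with helpers $q,q'$. Then $q$ is full to $u'$. Also $q'$ is full to $u$. If the same token moves next, this is Lemma 12(2). If $p$ moves next, to $p'$, use Lemma 12(1) and exclude $(p'_i;u'_j,u_l,q')$.

Apply Lemma 12 inductively in both directions along the walk of the first token. It shows that $p$ is full to every position and misses it. It also shows that $q$ is full and $G'$-adjacent to the positions of one parity and null to the others, and that $q'$ does the reverse. A helper null to a position is nonadjacent to it, since otherwise Lemma 12(1) would make $p$ full to the helper.

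Positions $w,w'$ of opposite parity are adjacent in $G'$, by $(p_1;p,w,w')$. So once $pw$ is absent, a suitable helper forces the deletion of $pw'$ in the next round. This proves (T).

By (T), no token moves three times in a row. So one of the first three moves is by the first token, say from $pu$. One of the last three is by the second token, say ending at $p'u'$. These two edges are deleted at least five rounds apart. But two applications of (T), through $pu'$, put them at most four rounds apart. ∎

**Lemma 15.** For $h\in\{0,2\}$, every link $(z;T)$ lies in a frame of height $h$ with these properties.

1. If $z$ is moving, then $T=\{x,u,q\}$, where $x\in M$ is fixed, $xu\in F$, $uz$ is weak, $q$ is null to $u$, and $zq\notin F$.
2. Suppose $z$ is fixed and $u\in T$ is moving, with no fixed neighbour in $T$. Then $u$, and possibly other leaves, can be replaced by copies that are adjacent to $z$ and nonadjacent to the other members of the resulting triple.

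*Proof.* If $T$ spans an edge, start the tuple with a private claw of one such edge $e$. Include the link, and $W(f)$ for every $f\in F$ inside $T$ or among the vertices of that claw.

If $T$ contains a full pair of moving vertices, then $T$ is independent in $G$. Indeed, the third vertex is null to both, and Lemma 14 and (d) apply. The same holds for the leaves of the private claw.

If $T$ contains a half pair, it is also independent. Otherwise $e$ exists. It is not weak, by (d), and not full. It has no fixed end, since some copy would then be adjacent to all of $T$. So $e$ joins a half pair, and its private claw has form 4 or 5. Form 4 would make it a claw of $G$ centred outside $X$. Form 5 is excluded by Lemma 10.

For (2), if both other leaves are null to $u$, replace $u$ by $u_1$. Otherwise $T$ is independent, and we replace every moving leaf by its copy of index 1.

For (1), $T$ spans an edge because $z\notin X$. Together with Lemma 14, this leaves only form 2, with $p=x$ fixed. Fact (a) gives $zq\notin F$.

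It remains to prove $x\in M$ when $h=2$. If $x\notin M$, the result for height 0 gives $q\in M$. Then $q$ is fixed at height 2 and null to $u$, so $q\not\sim u$. At height 0, the leaf weak to $z$ must therefore be $x$. There $q$ is full to $x$, and $xu$ is weak. By (d), $q\sim u$, a contradiction. ∎

**Corollary 16.** Take any ordering of $F$. If $u\notin M$ and the private claw of $zu\in F$ is centred at $z$, then it has a leaf $x\in M$ with $xu\in F$.

*Proof.* Use height 0. If $z$ is moving, apply Lemma 15(1). If $z$ is fixed and there is no such leaf, Lemma 15(2) gives a claw that survives the round. ∎

## 5. The cut argument

### 5.1. An auxiliary graph

Say that $u,c\in U\setminus M'$ are *tied* if, possibly after exchanging them, there is a candidate $(c;x,u,q)$ with
$$x\in M,\qquad xu\in E(G),\qquad |N(x)\setminus(N[c]\cup N[q])|>2k.$$
A *witness* consists of $x$, $q$ and an untouched vertex $w$ of the last set. Witness vertices need not lie in $U$. Frames in this section have height 1 or 2 and contain witnesses for all ties under discussion.

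**Lemma 17.** A tie between moving vertices is weak. Conversely, let $(c;x,u,q)$ be a link with $x\in M$, $xu\in F$ and $u,c\notin M'$. If $uc$ is weak in a frame containing the link, then $u,c$ are tied.

*Proof.* For the converse, $u_1$ lies in $N(x)\setminus(N[c]\cup N[q])$. By our choice of $Z$, this set has more than $2k$ vertices.

For the first statement put $T=\{x,u,q\}$. Copies avoid $Z(T)$, so none is adjacent to all of $T$. Hence $q$ is null to $u$.

Suppose $c_i\sim u$. Then $c_i\not\sim q$, so $q$ is moving. Also $x\sim q$, since otherwise $(c_i;x,u,q_i)$ is a claw of $G-E(T)$.

Put $w_j=w$ if $w$ is fixed. The tuples $(x;w_j,q_j,u_l)$ give $w_j\sim u_l$ for $j\ne l$. Hence $w_j\not\sim q_l$. The tuples $(x;w_j,c_j,q_l)$ now make $q$ full to $c$, a contradiction. ∎

Let $\Gamma$ be the graph of ties on those vertices of $U\setminus M'$ that have at most $2k+1$ ties. Distances below are measured in $\Gamma$.

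An edge $xu\in F$ with $x\in M$ is *forcing* if there is a triad $\{x,u,q\}$ with $q$ equal or adjacent to a vertex tied to $u$. We then also call $u$ forcing. By Lemma 12 at height 1, every vertex tied to $u$ is $q$ or a common neighbour of this triad. So forcing vertices belong to $\Gamma$.

A *hold* $(x;u,c;q,q')$ consists of:

- an edge $uc\in E(\Gamma)\setminus F$ with $u,c\notin M''$;
- a vertex $x\in M$ with $xu,xc\in F$;
- triads $\{x,u,q\}$ and $\{x,c,q'\}$ with $q\sim c$ and $q'\sim u$.

The edge $uc$ is then *held*. Both its ends are forcing.

**Lemma 18.** Every forcing vertex $u\notin M''$ is joined by a path of held edges to a vertex with a $\Gamma$-neighbour in $M''$.

*Proof.* Order $F$ with the edges meeting $M$ first. Let $xu$ be a forcing edge at $u$ from the earliest round.

Suppose its private claw is centred at $x$. By Corollary 16 it is $(x;u,p,q)$ with $p\in M$ and $pu\in F$. Let $c$ be tied to $u$, and use height 1. Then $q$ is null to $u$, and $x$ is full to $c$. No claw $(x;u_i,c_j,q)$ can survive the round, so $q$ is full to $c$. By Lemma 12(2), the earlier edge $pu$ is forcing, a contradiction.

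So the centre is $u$. By Lemma 15 at height 2 and Lemma 17, the claw is $(u;x,v,q')$ with $v$ tied to $u$. The edge $xv$ is forcing and was deleted earlier. The ordering gives $uv\notin F$. If $v\notin M''$, Lemma 12(2) shows that $uv$ is held. Continue from $v$. ∎

Let $\mathcal H$ be a component of the graph of held edges.

**Lemma 19.** Take a frame of height 2 containing some holds of $\mathcal H$. Their vertices $u,c,q,q'$ split into two *sides* as follows.

1. Each side is a clique of $G'$. For each hold, $\{u,q'\}$ and $\{c,q\}$ lie on opposite sides.
2. Each of these vertices is full to the ends of held edges on its own side and null to those on the other side. Each $x$ is full to all these ends.
3. Every $G'$-edge from an end of a held edge to the other side belongs to $\Gamma$.

*Proof.* Fix a reference hold with edge $u^*c^*$. Call a hold *attached* if its $x$ is adjacent to $u^*$ and $c^*$, and its $u,c,q,q'$ lie in $N[u^*]\cup N[c^*]$. This notion does not depend on a frame.

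In an attached hold, each of $u,c,q,q'$ is full to $u^*$ or $c^*$, by Lemma 12(3). The triad $\{x,u,q\}$ shows that $u,q$ are full to different ones and null to the other. The same holds for $c,q'$. The tuples $(x;u_1,c_2,u^*_3)$ and $(x;u_1,c_2,c^*_3)$ put $u,c$ on opposite sides.

The reference hold is attached. Suppose $(x;u,c;q,q')$ is attached, with $u$ on the side of $u^*$. Let $(x';u',c;s,s')$ be a hold sharing $c$.

By Lemma 12, $x'$ is full to $u$ and misses it. The vertices $u',s'$ are full to $u$ and null to $c$, as is $u^*$. The vertex $s$ is full to $c$ and null to $u$, as is $c^*$. By (a), all three lie in $N[u^*]\cup N[c^*]$.

If $x'\ne x$, then $(c_1;x,x',c)$ gives $xx'\in E(G')$. Next, $(x;x',u^*_1,c^*_2)$ makes $x'$ full to $u^*$ or $c^*$. Since $x'$ misses $u$ and $c$, fact (a) makes it full to both.

So all holds of $\mathcal H$ are attached, for every reference hold. Fact (a) proves (1). Copies of two moving vertices on one side are adjacent, by claw-freeness at a copy of $u^*$ or $c^*$. So the sides do not depend on the reference, which proves (2).

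For (3), an edge between opposite ends of held edges is a tie, by Lemmas 12(2) and 17. Now suppose the vertex $q$ of a hold $(x;u,c;q,q')$ is $G'$-adjacent to an end $w$ on the side of $u$. Then $qw$ is weak, so $q\notin M'$. Both $x$ and $u$ are full to $w$, and $u$ is null to $q$. By (a), $x$ is full to $q$. Thus $(w;x,q,u)$ is a link with $xq\in F$. By Lemma 17, $q$ is tied to $w$ and is forcing. ∎

Because the sides are cliques, we obtain a rule.

**(S)** If $x\in M$ misses two $G'$-nonadjacent vertices $s,s^*$ on opposite sides, then it misses every $G'$-neighbour of $s$ on the side of $s^*$.

### 5.2. The minimum cut

Let $R_0$ be the ball of radius 200 around $V(\Gamma)\cap M''$ in $\Gamma$. By a minimum cut computation, choose $R$ with $R_0\subseteq R\subseteq V(\Gamma)$ minimizing
$$(2k+1)\,e_\Gamma(R,V(\Gamma)\setminus R)+|R|.$$
Comparison with $R_0$ shows that $|R|$ is polynomial. For $A\subseteq V(\Gamma)\setminus R$ with $|A|\le2k$, comparison with $R\cup A$ gives
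$$e_\Gamma(A,R)\le e_\Gamma\bigl(A,V(\Gamma)\setminus(A\cup R)\bigr).\tag{2}$$

**Lemma 20.** Let $w\notin R$ be forcing and $wc\in E(\Gamma)\setminus F$. Then there is a hold $(x;w,c;q,q')$ with $q\in V(\Gamma)$ and $xq\in F$.

*Proof.* Let $\mathcal H$ be the component of held edges containing $w$. By Lemma 18 it has three edges at pairwise distance at least 50, each at distance at least 40 from $M''$. We first find a hold of $\mathcal H$ whose vertex $x$ misses all of $\mathcal H$.

It suffices that $x$ misses both ends of two held edges at distance at least three. Indeed, by Lemma 19(3), any vertex of $\mathcal H$ misses the opposite end of one of these edges. So (S) spreads along $\mathcal H$, using a new frame at each step.

Take a hold $(x;u,v;q,q')$ for each of the three edges. Suppose that, for one of them, neither $q$ nor $q'$ has a $(\Gamma-F)$-neighbour in $\mathcal H$ within distance six of $uv$. Then (S), with $s^*\in\{q,q'\}$, spreads along $\mathcal H$ to distance six, and we are done.

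Otherwise we may name each hold so that $q$ has such a neighbour. The three vertices $x$ have a common untouched neighbour, by Lemma 19(2). So two of them, $x$ and $x'$, are equal or $G'$-adjacent. If they are equal, we are done.

If they are adjacent, $x'$ misses a vertex $s\in\{u,q\}$ of the triad of $x$. This $s$ has a $(\Gamma-F)$-neighbour $s'\in\mathcal H$, incident with a held edge $s's''$. All three are far from the chosen edge of $x'$. Two applications of (S) show that $x'$ misses $s'$ and $s''$. Again we are done.

So some $x$ misses all of $\mathcal H$. By Lemma 19(2) it is adjacent in $G$ to all of $\mathcal H$. Choose a held edge $ww'$, and a held edge $qq'$ at distance at least 20 from $w$. In a frame containing these and $c$, let $q'$ be on the side of $w$.

Then $\{x,w,q\}$ and $\{x,w',q'\}$ are triads. By Lemma 12, $xc\in F$, $c\sim q$, and $c$ is full to $w'$. So $c$ is null to $q'$.

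If $cq'\in E(G')$, then $(c;x,q',w')$ is a link by (b). Lemma 17 would put $cq'$ in $\Gamma$, contrary to the distance. Thus $\{x,c,q'\}$ is a triad, and we have the required hold. ∎

**Lemma 21.** Every forcing vertex lies in $R$.

*Proof.* Suppose the set $A$ of forcing vertices outside $R$ is nonempty. Obtain $G''$ from $G'$ by restoring all edges of $F$ that meet $A$, and then deleting all $\Gamma$-edges between $A$ and $R$.

By Lemma 20, every $\Gamma$-edge from $A$ to $V(\Gamma)\setminus(A\cup R)$ was in $F$. At least one forcing edge is also restored. By (2), $G''$ has more edges than $G'$. It remains to show that $G''$ is claw-free.

The newly deleted edges are held, so $G''$ differs from $G$ only between touched vertices. Suppose $G''$ has a claw, and choose one $(z;T)$ with the fewest touched vertices.

*Case 1: $T$ is a triad of $G'$.* Some edge from $z$ to $T$ was restored, so it meets $A$. Apply Lemma 15 at height 2.

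If $z$ is moving, then $T=\{x,v,q\}$, where $v$ is forcing and tied to $z$. The edge $xv$ was not restored, so $v\in R$. Since $zq\notin F$, we have $z\in A$. But then $zv$ is absent from $G''$.

If $z$ is fixed, some leaf $u$ lies in $A$. All $G$-edges from $u$ to fixed vertices are present in $G''$. So Lemma 15(2) gives a claw with fewer touched vertices.

*Case 2: $T=\{u,c,y\}$, where $u\in A$, $c\in R$ and $uc\in E(\Gamma)\setminus F$.* Take a hold $(x;u,c;q,q')$ from Lemma 20, and a frame of height 1 containing it and the claw. Here $y,z$ may lie outside $U$; in that case we do not use that their copies form cliques.

Neither $yu$ nor $yc$ is in $\Gamma$. Otherwise Lemma 12(1) and (a) would make the other pair a full edge of $G'$, which survives in $G''$. Thus $yu\notin E(G)$ and $yc\notin E(G')$. By (a), $y$ is adjacent to both of $u_1,c_1$ or to neither.

Suppose it is adjacent to both. Then $y$ is moving, and $(u_1;x,y,u)$ gives $y\sim x$. So $y_{-1}$ is adjacent to $x$ and $u$, and hence not to $q$. This makes $(x;y_1,u_1,q_2)$ a claw of $G'$.

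So $y$ is adjacent to neither. By Lemma 12(3), $z$ is full to $u$ or to $c$. Replacing that leaf by its copy of index 1 gives a claw with fewer touched vertices.

Thus $G''$ is claw-free, contradicting the minimality of $|F|$. ∎

*Proof of Theorem 2.* Let $W$ consist of $M''$ and all vertices tied to a vertex of $R$. It is computable in polynomial time, and $|W|\le|M''|+(2k+1)|R|$ is polynomial.

Let $w\notin M''$ be touched, and take an edge of $F$ at $w$ from the earliest round. By Corollary 16 its private claw is centred at $w$. By Lemmas 15 and 17, $w$ is tied to a forcing vertex. By Lemma 21 that vertex lies in $R$. So $w\in W$. ∎
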